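\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathfrak g}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The centre-stable manifold for the cubic NLS]{A Short Construction of the
Centre-Stable Manifold\\ for the Focussing Cubic NLS in $\R^{1+3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The equation $i\psi_t+\Delta\psi=-|\psi|^2\psi$ in $\R^3$ has an
eight-dimensional family of unstable standing waves. Beceanu proved that this
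family lies in a codimension-one Lipschitz manifold in
$\Sigma=H^1\cap|x|^{-1}L^2$ which is locally invariant, is centre-stable in the
sense of Bates and Jones, and consists of solutions that split into a moving
soliton and scattering radiation.

We give a short proof of this theorem, including its weighted decay estimates.
The orthogonality conditions of modulation theory are replaced by a damped
differential equation, derivatives are controlled by conservation of the action,
and the manifold is found by shooting in one real parameter. The only dispersive
estimates we quote are those for the free Schr\"odinger equation.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main result}
We study
\begin{equation}\label{NLS}
i\partial_t\Psi+\Delta\Psi=-|\Psi|^2\Psi,\qquad x\in\R^3.
\end{equation}
Let $Q$ be the positive radial Schwartz solution of $-\Delta Q+Q=Q^3$, and put
$\phi(x,\alpha)=\alpha^{1/2}Q(\alpha^{1/2}x)$. The \emph{standing waves} are the
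functions $e^{i(v\cdot x+\Gamma)}\phi(x-D,\alpha)$. As in \cite{Bec1}, a path
$\pi=(v,D,\alpha,\Gamma)$ with $\jb t\dot\pi\in L^1$ determines a moving soliton
by the formulas
\begin{equation}\label{Wpi}
\begin{aligned}
W(\pi(t))(x)&=\exp\Big(iv(t)\cdot x-i\int_0^t(|v|^2-\alpha)\,ds+i\gamma(t)\Big)\,
\phi(x-y(t),\alpha(t)),\\
y(t)&=2\int_0^tv\,ds+D(t),\\
\gamma(t)&=\Gamma(t)-(v(t)-v(\infty))\cdot D(\infty)
+\int_t^\infty2s\,\dot v(s)\cdot v(\infty)\,ds.
\end{aligned}
\end{equation}
Write $\|f\|_\Sigma=\|f\|_{H^1}+\|xf\|_2$ and $L^{6+\infty}=L^6+L^\infty$. We fix
an exponent $\beta\in[1/2,2/3)$ for the whole paper.

\begin{theorem}[Main result]\label{main}
There are open neighbourhoods $\mc V_W\subset\Sigma$ of the standing waves $W$,
and a codimension-one Lipschitz submanifold $\mc N$ of
$\mc V=\bigcup_W\mc V_W$ containing every standing wave, with the following
properties. The constants $C$ are locally uniform in $W$.
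\begin{enumerate}
\item[(i)] If $\Psi(0)\in\mc N\cap\mc V_W$, then the solution of \eqref{NLS} is
global forward in time, belongs to $C([0,\infty);\Sigma)$, and has the form
$\Psi=W(\pi(t))+R(t)$, where $W(\pi(0))=W$ and
\begin{align*}
\|\dot\pi\|_\infty+\|\jb t\dot\pi\|_1&\le C\|\Psi(0)-W\|_\Sigma,\\
\|R\|_{L^\infty_tH^1_x\cap L^2_tL^6_x}+\|\jb t^\beta R\|_{L^2_tL^{6+\infty}_x}
&\le C\|\Psi(0)-W\|_\Sigma.
\end{align*}
Moreover $R(t)=e^{it\Delta}f_0+o_{L^2}(1)$ as $t\to\infty$, for some $f_0\in L^2$.
\item[(ii)] Any two solutions with data in $\mc N\cap\mc V_W$ satisfy
\begin{multline*}
\|\dot\pi_1-\dot\pi_2\|_{L^1\cap L^\infty}
+\|\jb t^{\beta-1}(R_1-R_2)\|_{L^2_tL^{6+\infty}_x}\\
+\|\jb t^{-1}(\Psi_1-\Psi_2)\|_{L^\infty_tL^2_x}\le C\|\Psi_1(0)-\Psi_2(0)\|_2.
\end{multline*}
The map $\Psi(0)\mapsto\Psi$ is also Lipschitz from
$\mc N\cap\mc V_W\subset\Sigma$ to $C([0,T];\Sigma)$ for each $T<\infty$.
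\item[(iii)] A solution starting on $\mc N$ remains on $\mc N$, in both time
directions, as long as it remains in $\mc V$. In particular $\Psi(t)\in\mc N$ for
small $|t|$.
\item[(iv)] Near each standing wave, $\mc N$ is a centre-stable manifold in the
sense of Definition~\ref{BJ}.
\end{enumerate}
\end{theorem}

The case $\beta=1/2$ gives the main theorem of Beceanu \cite[Theorem 1.1]{Bec1}.
That statement does not name the norms for the Lipschitz dependence; the weight
$\jb t^{\beta-1}$ in (ii) is the one used in its proof. The factor $\jb t^{-1}$
is natural, because standing waves with nearby frequencies drift out of phase
linearly in time. In (i), $W$ may be any standing wave with
$\Psi(0)\in\mc V_W$.

\subsection{Background}
Equation \eqref{NLS} is $L^2$-supercritical, and arbitrarily small perturbations
of $Q$ can blow up \cite{BerCaz}. The linearization at $e^{it}Q$ has one
exponentially growing mode, so codimension one is the best possible. Asymptotic
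stability is usually proved by the modulation method of Soffer, Weinstein
\cite{SofWei}, which requires knowledge of the spectrum of the linearization.

We use the same spectral information as \cite{Bec1}, and list it in
Section~\ref{spectrum}. One item, the absence of embedded eigenvalues, was a
standing assumption in \cite{Bec1}. It has since been established; see Marzuola,
Simpson \cite{MarSim}, Li, Yang \cite{LiYan2}, and Kim \cite{Kim}.

\subsection{The theory of Bates and Jones}
The function $u=e^{-it}\Psi-Q$ satisfies an autonomous equation with an
equilibrium at $0$. Let $P_+$ be the rank-one spectral projection onto the growing
mode of its linearization. Given a neighbourhood $\mc U$ of $0$ in $\Sigma$, let
$W^u$ consist of the data whose solutions stay in $\mc U$ for $t\le0$ and tend to
$0$ exponentially as $t\to-\infty$.

\begin{definition}[\cite{BatJon}]\label{BJ}
A Lipschitz manifold $\mc M\subset\mc U$ is \emph{centre-stable} if solutions
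starting on $\mc M$ stay on it while they stay in $\mc U$, if $(1-P_+)\mc M$
contains a neighbourhood of $0$ in $\ker P_+$, and if $\mc M\cap W^u=\{0\}$.
\end{definition}

At other standing waves the definition is transported by the symmetries of
\eqref{NLS}. The abstract construction of \cite{BatJon}, applied to Schr\"odinger
equations in \cite{GeJoLaSt}, does not describe the long-time behaviour of
solutions on the manifold. We use only the definition.

\subsection{The results of Schlag and Beceanu}
Schlag \cite{Sch} constructed a codimension-one manifold of asymptotically stable
solutions in $H^1\cap W^{1,1}$, a space that the flow does not preserve. Beceanu
\cite{Bec1} moved to $\Sigma$ by proving endpoint Strichartz estimates for the
nonselfadjoint linearization, using a double Born expansion. He later obtained a
real-analytic, globally invariant manifold in $\dot H^{1/2}$ \cite{Bec2}, based
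on estimates for moving potentials \cite{Bec3}. Nakanishi, Schlag \cite{NakSch}
carried out this later approach for radial $H^1$ data. The main theorems of
\cite{Bec2} and \cite{NakSch} concern unweighted data, and do not give the bounds
on $\jb t\dot\pi$ and $\jb t^{1/2}R$.

These constructions impose orthogonality conditions and obtain the radiation and
the parameter path together as a fixed point. They also require dispersive
estimates for derivatives of the radiation.

\subsection{Current paper}
Our proof differs in three ways.

First, we impose no orthogonality conditions. Let $z\in\R^8$ denote the
components of $R$ along the symmetry directions. We let the parameters solve an
explicit ODE, chosen so that $\dot z=-z+O(R^2)$. Every datum near $Q$ can then be
started from the same parameters, and $\mc N$ appears directly as a graph over a
hyperplane. No codimension-nine manifold is needed. At the linear level, the ODE
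moves the generalized kernel to the eigenvalue $-1$.

Second, we prove no dispersive estimates for derivatives. While $R$ is small in
$H^1$, the whole nonlinearity acts as a small potential in $L^1\cap L^{3/2}$.
Conservation of the action then recovers the $H^1$ bound from the $L^2$ bound.

Third, we work only with true solutions of \eqref{NLS}. One linear inequality,
used with the weights $1$, $\jb t^\beta$ and $\jb t^{\beta-1}$, gives stability,
decay and Lipschitz dependence. Existence follows from the connectedness of an
interval. We define $\mc N$ by the property that the solution stays near the
standing waves, so (iii) and (iv) take only a few lines.

Several of these ideas have precedents. Replacing a constraint by a damped
equation is Baumgarte's device in mechanics \cite{Bau}, and relaxed orthogonality
conditions appear in \cite{LuOhSh}. Expanding the action is classical in orbital
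stability. Shooting on unstable modes is Wa\.zewski's method; see \cite{CoMaMe}
for its use with NLS. The pairing of the weights $\jb t^\beta$ and
$\jb t^{\beta-1}$ comes from \cite{Bec1}. We do not reprove the auxiliary
$H^{1/2}\cap L^q$ theorem of \cite{Bec1} or its linear estimates for general
matrix potentials, since neither is needed.

\subsection{Linear estimates}
The linear inequality is Proposition~\ref{linear}, and Section~\ref{lin} proves
it in full. The scheme is that of \cite{Bec3}: shift the point spectrum by a
finite-rank term, write a Volterra equation for the localized solution, and
compare the moving potential with a frozen one. We add the observation that
slowly varying time weights are a small perturbation of the same Volterra
operator. Hence it suffices to invert the frozen operator on $L^2_t$, which the
Fredholm alternative and Plancherel's theorem accomplish. No pointwise decay
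estimate for the linearized flow is required.

\section{Proof of the Nonlinear Results}

\subsection{Formulation of the problem}\label{formulation}
Spaces of complex-valued functions are regarded as real vector spaces, and
$\omega(f,g)=\Im\int f\bar g\,dx$. Set
\begin{gather*}
X=L^6+L^\infty,\qquad Y=L^1\cap L^{6/5},\\
\|R\|_{X_\kappa}=\|\jb t^\kappa R\|_{L^2_tX},\qquad
\|F\|_{Y_\kappa}=\|\jb t^\kappa F\|_{L^2_tY}.
\end{gather*}
The time interval is $[0,T]$ or $[0,\infty)$, and implicit constants never depend
on $T$. A product of two $H^1$ functions lies in $L^1\cap L^{3/2}$, so H\"older's
inequality gives
\begin{equation}\label{holder}
\|f_1f_2f_3\|_Y\les\|f_1\|_{H^1}\|f_2\|_{H^1}\|f_3\|_X.
\end{equation}
Also $\|f\|_X\les\|f\|_{H^1}$.

With $\mc DF(t)=\int_0^te^{i(t-s)\Delta}F(s)\,ds$, the free estimates that we
quote are $\|e^{it\Delta}\|_{1\to\infty}\les|t|^{-3/2}$ and the Strichartz
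estimates, including the endpoint \cite{KeeTao}:
\begin{equation}\label{KT}
\|e^{it\Delta}f+\mc DF\|_{L^\infty_tL^2_x\cap L^2_tL^6_x}
\les\|f\|_2+\|F\|_{L^2_tL^{6/5}_x}.
\end{equation}

We also use the standard local theory \cite{Caz}. Data in $H^1$ generate a unique
maximal solution in $C_tH^1\cap C^1_tH^{-1}$. It depends continuously on the data
on compact time intervals, and it continues as long as its $H^1$ norm is bounded.
It conserves the action
\[
\mc S(\Psi)=\tfrac12\|\nabla\Psi\|_2^2+\tfrac12\|\Psi\|_2^2-\tfrac14\|\Psi\|_4^4.
\]
If the data are in $\Sigma$, then the solution is continuous in $\Sigma$.

For $q=(\theta,y,p)$, where $\theta\in\R$, $y\in\R^3$ and
$p=(\alpha,v)\in(0,\infty)\times\R^3$, define
\[
\mc G_qf=e^{i\theta+iv\cdot(x-y)}\alpha^{1/2}f(\alpha^{1/2}(x-y)),\qquad
\g_qf=e^{i\theta}f(x-y),\qquad W_q=\mc G_qQ.
\]
The $\mc G_q$ form a group of isomorphisms of $\Sigma$ and of isometries of
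$L^3$. The $W_q$ are the standing waves. Put $p_0=(1,0)$ and $q_0=(0,0,p_0)$, so
that $W_{q_0}=Q$. We write $\partial_j=\partial/\partial q_j$ for $1\le j\le8$,
and $m\cdot\partial=\sum_jm_j\partial_j$. Then
\begin{equation}\label{profile}
i\Delta W_q+i|W_q|^2W_q=a(q)\cdot\partial W_q,\qquad
a(q)=(\alpha+|v|^2,\,2v,\,0,\,0).
\end{equation}
The linear and nonlinear parts of the cubic term at $W_q$ are
\[
V_qR=i(2|W_q|^2R+W_q^2\bar R),\qquad
N_q(R)=i(2W_q|R|^2+\overline{W_q}R^2+|R|^2R).
\]
The operator $i\Delta+V_q$ is antisymmetric with respect to $\omega$.

\subsection{Spectrum of the Hamiltonian}\label{spectrum}
The linearization at $e^{it}Q$ is $\mc A=i(\Delta-1)+V_{q_0}$. We complexify
real-linear operators by identifying $u$ with $(u,\bar u)$. Then $\mc A$ becomes
$i\mc H$, where
\[
\mc H=\begin{pmatrix}1&0\\0&-1\end{pmatrix}(\Delta-1+M),\qquad
M=Q^2\begin{pmatrix}2&1\\1&2\end{pmatrix}.
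\]
We use the following known facts.
\begin{enumerate}
\item[(S1)] Outside $\{i\tau:\tau\in\R,\ |\tau|\ge1\}$, the spectrum of $\mc A$
is $\{0,\sigma,-\sigma\}$, with $\sigma>0$. The generalized kernel is spanned by
the eight functions $\partial_jW_{q_0}$. The eigenvalues $\pm\sigma$ are
algebraically simple, with Schwartz eigenfunctions $e_\pm$.
\item[(S2)] The thresholds are neither eigenvalues nor resonances: if
$\mc HU=\pm U$ and $|U(x)|\les\jb x^{-1}$, then $U=0$.
\item[(S3)] $\mc H$ has no eigenvalue in $(-\infty,-1)\cup(1,\infty)$.
\end{enumerate}
The generalized kernel was identified in \cite{Wei}. The rest of (S1), and (S2),
are derived in \cite{Sch} from the gap property of the scalar operators
$-\Delta+1-Q^2$ and $-\Delta+1-3Q^2$; see also \cite{HunLee} for the decay of
eigenfunctions. The gap property was checked numerically in \cite{DemSch}, and
proved in \cite{CoHuSc} for radial functions and in \cite{LiYan1} in general.
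Statement (S3) is Assumption~1 of \cite{Bec1}, and is a case of
\cite[Theorem 1.1]{Kim}.

Normalize $\|e_+\|_\Sigma=1$. By antisymmetry, $\omega(\cdot,e_-)$ is a left
eigenvector of $\mc A$ for $\sigma$, and simplicity gives $\omega(e_+,e_-)\ne0$.
Thus
\[
P_+u=\ell(u)e_+,\qquad\ell(u)=\omega(u,e_-)/\omega(e_+,e_-).
\]
We have $\ell\circ\mc A=\sigma\ell$ and $\ell(\partial_jW_{q_0})=0$.

The matrix $\omega(\partial_kW_q,\partial_jW_q)$ depends only on $p$. At $p_0$
its only nonzero entries, up to antisymmetry, are
\[
\omega(iQ,\partial_\alpha\phi)=-\tfrac14\|Q\|_2^2,\qquad
\omega(ix_kQ,-\partial_{x_k}Q)=\tfrac12\|Q\|_2^2.
\]
It is therefore invertible on some ball $|p-p_0|\le c_0<1$, to which we restrict
$p$. Let $P_0$ be the projection onto the generalized kernel along its
$\omega$-orthogonal complement. It commutes with $\mc A$, and
$P_0P_+=P_+P_0=0$.

\subsection{Setting up the modulation}
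Given $q$ and $R$, define $z,m\in\R^8$ by
\begin{equation}\label{feedback}
z_j=\omega(R,\partial_jW_q),\qquad
\sum_k\omega(\partial_kW_q,\partial_jW_q)\,m_k=z_j-\sum_k(\partial_ja_k)\,z_k.
\end{equation}
Thus $m=m_q(R)=B(p)z$ for a smooth matrix function $B$.

Let $\Psi$ be the solution of \eqref{NLS} with $\Psi(0)=Q+f$, where $f\in H^1$.
We define the parameters by the ODE
\begin{equation}\label{ode}
\dot q=a(q)+m_q(\Psi(t)-W_q),\qquad q(0)=q_0,
\end{equation}
and set $R=\Psi-W_q$, so that $R(0)=f$. The right side of \eqref{ode} is smooth
in $q$ and continuous in $t$. Hence $(\Psi,q)$ depends continuously on $f$, and it
can be continued while $R$ is bounded in $H^1$ and $|p-p_0|<c_0$.

\begin{lemma}
Let $\mc K_qR=V_qR-m_q(R)\cdot\partial W_q$. Then
\begin{align}
\partial_tR&=i\Delta R+\mc K_qR+N_q(R),\label{eqR}\\
\dot z&=-z+E_q(R),\label{eqz}
\end{align}
where $E_q(R)_j=\omega(N_q(R),\partial_jW_q)
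+\omega(R,m_q(R)\cdot\partial\,\partial_jW_q)$. Moreover,
\begin{equation}\label{closed}
i(\Delta-1)+\mc K_{q_0}=\mc A(1-P_0)-P_0.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eqR} follows from \eqref{profile} and \eqref{ode}.
Differentiating \eqref{profile} in $q_j$ gives
\[
(i\Delta+V_q)\partial_jW_q
=a\cdot\partial\,\partial_jW_q+\sum_k(\partial_ja_k)\partial_kW_q.
\]
By antisymmetry and \eqref{feedback}, every $R\in H^1$ therefore satisfies
\begin{equation}\label{identity}
\omega(i\Delta R+\mc K_qR,\partial_jW_q)
+\omega(R,a\cdot\partial\,\partial_jW_q)=-z_j.
\end{equation}
Since
$\dot z_j=\omega(\partial_tR,\partial_jW_q)
+\omega(R,(a+m)\cdot\partial\,\partial_jW_q)$, we obtain \eqref{eqz}.

Let $\mc A'$ be the left side of \eqref{closed}. On $\ker P_0$ we have $z=0$, so
$\mc A'=\mc A$ there. Also, $\mc A'$ preserves the generalized kernel. At $q_0$
we have $a\cdot\partial\,\partial_jW=i\partial_jW$, so \eqref{identity} reads
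$\omega(\mc A'R,\partial_jW_{q_0})=-\omega(R,\partial_jW_{q_0})$. Hence
$\mc A'=-1$ on the generalized kernel.
\end{proof}

Each $q$-derivative of $W_q$ is bounded in $H^1\cap L^1\cap L^\infty$, uniformly
in $\theta$ and $y$. With \eqref{holder}, this gives
\begin{equation}\label{Kbound}
|m|\les|z|\les\|R\|_X,\qquad\|\mc K_q\|_{X\to Y}\les1,\qquad
\|\mc K_q-\mc K_{q'}\|_{X\to Y}\les|q-q'|.
\end{equation}
Likewise, if $\|R\|_{H^1},\|R'\|_{H^1}\le\epsilon\le1$, then
\begin{equation}\label{Nbound}
\begin{aligned}
\|N_q(R)-N_{q'}(R')\|_Y&\les\epsilon\,\big(\|R-R'\|_X+|q-q'|\,\|R'\|_X\big),\\
|E_q(R)-E_{q'}(R')|&\les\big(\|R\|_X+\|R'\|_X\big)
\big(\|R-R'\|_X+|q-q'|\,\|R'\|_X\big).
\end{aligned}
\end{equation}
For the second line, note that $E_q$ is the sum of a quadratic and a cubic form on
$X$, each bounded and Lipschitz in $q$. Taking $R'=0$ gives
$\|N_q(R)\|_Y\les\epsilon\|R\|_X$ and $|E_q(R)|\les\|R\|_X^2$.

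The following estimate is proved in Section~\ref{lin}.

\begin{proposition}\label{linear}
Let $\epsilon>0$ be sufficiently small and let $|\kappa|\le3/4$. Let $q$ be a
$C^1$ path on $[0,T]$ with $|p-p_0|+|\dot\theta-1|+|\dot y|\le\epsilon$. Suppose
that $R\in C([0,T];H^1)$ and $F\in C([0,T];Y)$ satisfy
\[
\partial_tR=i\Delta R+\mc K_{q(t)}R+F,
\]
and put $b(t)=\ell(\g_{q(t)}^{-1}R(t))$. Then
\begin{align}
|\dot b-\sigma b|&\les\epsilon\|R\|_X+\|F\|_Y,\label{La}\\
|b(0)|&\les\epsilon\|R\|_{X_\kappa}+\|F\|_{Y_\kappa}+\jb T^\kappa|b(T)|,\label{Lb}\\
\|R\|_{X_\kappa}&\les\|e^{it\Delta}R(0)\|_{X_\kappa}+\|F\|_{Y_\kappa}
+\jb T^\kappa|b(T)|.\label{Lc}
\end{align}
The constants are independent of $T$, $\epsilon$, $\kappa$ and the path.
\end{proposition}

\subsection{Stability}
For the solution of \eqref{NLS} and \eqref{ode}, put
\[
\nu(t)=\|R(t)\|_{H^1}+|p(t)-p_0|,\qquad b(t)=\ell(\g_{q(t)}^{-1}R(t)).
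\]
The first lemma shows that the solution can leave a neighbourhood of the standing
waves only through the growth of $b$.

\begin{lemma}\label{apriori}
There are $\epsilon_0\in(0,c_0)$ and $C_0\ge1$ such that, if $\nu\le\epsilon_0$
on $[0,T]$, then on this interval
\[
\sup\nu+\|R\|_{L^2_tL^6_x}\le C_0\big(\|f\|_{H^1}+|b(T)|\big),\qquad
|\dot b-\sigma b|\le C_0\sup\nu^2.
\]
\end{lemma}

\begin{proof}
By \eqref{ode} and \eqref{Kbound}, Proposition~\ref{linear} applies with
$\epsilon=C\sup\nu$ and $F=N_q(R)$. We have $\|F\|_Y\les\epsilon\|R\|_X$, so
\eqref{La} gives the second bound. For small $\epsilon_0$, the term $F$ can be
absorbed in \eqref{Lc}:
\begin{equation}\label{absorbed}
\|R\|_{X_\kappa}\les\|e^{it\Delta}f\|_{X_\kappa}+\jb T^\kappa|b(T)|,\qquad
|\kappa|\le3/4.
\end{equation}
Put $A=\|f\|_{H^1}+|b(T)|\les\epsilon_0$. Taking $\kappa=0$ gives
$\|R\|_{X_0}\les A$. Hence $\mc K_qR+N_q(R)$ is $O(A)$ in $L^2_tL^{6/5}_x$, and
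\eqref{KT} shows that $R$ is $O(A)$ in $L^\infty_tL^2_x\cap L^2_tL^6_x$. By
\eqref{eqz},
\[
|p-p_0|\le\|m\|_{L^1}\les\|z\|_{L^1}\les|z(0)|+\|R\|_{X_0}^2\les A.
\]

It remains to bound $\nabla R$. Let
\begin{equation}\label{defu}
u=\g_q^{-1}\Psi-Q=(W_{(0,0,p)}-Q)+\g_q^{-1}R.
\end{equation}
Then $\|u\|_2\les A$ and $\|u\|_{H^1}\les\epsilon_0$. Since $Q$ is a critical
point of $\mc S$,
\[
\mc S(Q+u)-\mc S(Q)=\tfrac12\|\nabla u\|_2^2
+O\big(\|u\|_2^2+\|u\|_{H^1}^3\big).
\]
The left side is conserved, so it is $O(\|f\|_{H^1}^2)$. Absorbing the cubic term
gives $\|u\|_{H^1}\les A$, and then $\|R\|_{H^1}\les A$.
\end{proof}

Call $f$ \emph{trapped} if $(\Psi,q)$ exists for all $t\ge0$ and
$\nu\le\epsilon_0$ throughout. For example, $f=0$ is trapped.

\begin{lemma}\label{decay}
If $f$ is trapped and $\|f\|_\Sigma\le1$, then on $[0,\infty)$
\[
\sup\nu+\|R\|_{L^2_tL^6_x}+\|R\|_{X_\beta}
+\|\jb t(|z|+|m|)\|_{L^1\cap L^\infty}\les\|f\|_\Sigma.
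\]
Moreover $e^{-it\Delta}R(t)$ converges in $L^2$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Since $b$ is bounded, Lemma~\ref{apriori} gives $R\in L^2_tL^6_x$. Hence
$b\in L^2$, and $b(T)\to0$ along a sequence $T\to\infty$. Lemma~\ref{apriori}
along this sequence bounds the first two terms.

If $R\in X_{\kappa-1/2}$, then $\jb t^{\kappa-1/2}b\in L^2$, and so
$\liminf_{T\to\infty}\jb T^\kappa|b(T)|=0$. For $\kappa\le\beta$, estimate
\eqref{absorbed} and the free bound $\|e^{it\Delta}f\|_{X_\beta}\les\|f\|_\Sigma$
of Lemma~\ref{free} then give $\|R\|_{X_\kappa}\les\|f\|_\Sigma$. We apply this
first with $\kappa=1/2$ and then with $\kappa=\beta$.

Next, \eqref{eqz} and $\jb t\les\jb{t-s}\jb s$ give
\[
\|\jb tz\|_{L^1\cap L^\infty}\les|z(0)|+\|\jb tE_q(R)\|_{L^1}
\les\|f\|_2+\|R\|_{X_{1/2}}^2\les\|f\|_\Sigma.
\]
Finally, $\mc K_qR+N_q(R)\in L^2_tL^{6/5}_x$. Applying \eqref{KT} on $[t,\infty)$
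shows that $e^{-it\Delta}R(t)$ is Cauchy in $L^2$.
\end{proof}

\begin{lemma}\label{shoot}
Let $\eta>0$ be sufficiently small.
\begin{enumerate}
\item[(a)] Suppose that $\|f\|_{H^1}\le2\eta$ and $|\ell(f)|\le\eta$. If $|b|$
never reaches $\eta$, then $f$ is trapped. Otherwise, at the first time $T\ge0$
with $|b(T)|=\eta$, we have $\nu(T)\le3C_0\eta$ and $b(T)\dot b(T)>0$.
\item[(b)] For each $g\in\ker\ell$ with $\|g\|_\Sigma<\eta$, there is
$h\in(-\eta,\eta)$ such that $g+he_+$ is trapped.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $3C_0\eta<\epsilon_0$ and $9C_0^3\eta<\sigma$. Initially $\nu\le2\eta$. By
Lemma~\ref{apriori} and continuity, $\nu\le3C_0\eta$ as long as $|b|\le\eta$, and
the solution can be continued during that time. Also
$|\dot b-\sigma b|\le9C_0^3\eta^2<\sigma\eta$. This proves (a).

For (b), let $I_\pm$ be the set of $h\in[-\eta,\eta]$ for which $|b|$ reaches
$\eta$, and does so first with $b=\pm\eta$. These sets are disjoint, and
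$\pm\eta\in I_\pm$ because $b(0)=h$. By (a) the crossing is transversal, so
continuous dependence makes both sets relatively open. They cannot cover the
connected set $[-\eta,\eta]$. Any remaining $h$ gives trapped data, by (a).
\end{proof}

\subsection{Comparison of solutions}
\begin{lemma}\label{compare}
Let $r$ be sufficiently small, and let $f_1,f_2$ be trapped with
$\|f_1\|_\Sigma,\|f_2\|_\Sigma\le r$. Denote differences by a tilde, as in
$\tilde f=f_1-f_2$. Then
\[
|\ell(\tilde f)|\les r\|\tilde f\|_2,\qquad
\|\tilde R\|_{X_{\beta-1}}+\|\tilde m\|_{L^1\cap L^\infty}
+\|\jb t^{-1}\tilde\Psi\|_{L^\infty_tL^2_x}\les\|\tilde f\|_2.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{decay}, the quantity
$\Lambda=\|\tilde R\|_{X_{\beta-1}}+\|\tilde m\|_{L^1\cap L^\infty}$ is finite.
Both paths start at $q_0$, so \eqref{ode} gives $|\tilde p|\le\Lambda$ and
$|\tilde q|\les\jb t\Lambda$. Subtracting the two copies of \eqref{eqR},
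\[
\partial_t\tilde R=i\Delta\tilde R+\mc K_{q_1}\tilde R+F,\qquad
F=(\mc K_{q_1}-\mc K_{q_2})R_2+N_{q_1}(R_1)-N_{q_2}(R_2).
\]
By \eqref{Kbound} and \eqref{Nbound},
$\|F\|_Y\les r\|\tilde R\|_X+\jb t\Lambda\|R_2\|_X$. Since
$\|R_2\|_{X_\beta}\les r$, it follows that $\|F\|_{Y_{\beta-1}}\les r\Lambda$.

Apply Proposition~\ref{linear} to $\tilde R$, with the path $q_1$, with
$\epsilon=Cr$, and with $\kappa=\beta-1$. The terms at time $T$ vanish as
$T\to\infty$, because $\kappa<0$ and $\tilde R$ is bounded in $H^1$. Using
\eqref{KT} for the free term, we get
\begin{equation}\label{diffR}
|\ell(\tilde f)|\les r\Lambda,\qquad
\|\tilde R\|_{X_{\beta-1}}\les\|\tilde f\|_2+r\Lambda.
\end{equation}
Since $1-\beta\le\beta$, \eqref{Nbound} and the Cauchy--Schwarz inequality give
\[
\|\tilde E\|_{L^1}\les\big(\|R_1\|_{X_\beta}+\|R_2\|_{X_\beta}\big)
\big(\|\tilde R\|_{X_{\beta-1}}+\Lambda\|R_2\|_{X_\beta}\big)\les r\Lambda.
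\]
By \eqref{eqz}, $\|\tilde z\|_{L^1\cap L^\infty}\les\|\tilde f\|_2+r\Lambda$. The
same bound holds for $\tilde m$, because
$|\tilde m|\les|\tilde z|+|\tilde p|\,|z_2|$. Altogether
$\Lambda\les\|\tilde f\|_2+r\Lambda$. For small $r$ this gives
$\Lambda\les\|\tilde f\|_2$, and \eqref{diffR} gives the bound on
$\ell(\tilde f)$.

Finally, \eqref{KT} on $[0,t]$ gives
$\|\tilde R(t)\|_2\les\|\tilde f\|_2+\jb t^{1-\beta}\Lambda$, while
$\|W_{q_1}-W_{q_2}\|_2\les|\tilde q|\les\jb t\Lambda$.
\end{proof}

\subsection{Proof of the main result}
We measure the distance to the standing waves by
\[
d(\psi)=\inf_q\|\psi-W_q\|_3,
\]
which is invariant under every $\mc G_q$.

\begin{lemma}\label{distance}
If $\|u\|_3$ is small, then $|\ell(u)|\les d(Q+u)+\|u\|_3^2$.
\end{lemma}

\begin{proof}
Regard $\theta$ modulo $2\pi$. The map $q\mapsto W_q\in L^3$ is an injective
immersion, and $W_q\rightharpoonup0$ when $q$ leaves every compact set. Hence
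$|q-q_0|\les\|W_q-Q\|_3$ whenever the right side is small.

For $u\ne0$, choose $q$ with $\|Q+u-W_q\|_3\le d(Q+u)+\|u\|_3^2$. Since
$d(Q+u)\le\|u\|_3$, we get $|q-q_0|\les\|u\|_3$. As $\ell$ annihilates each
$\partial_jW_{q_0}$, Taylor's formula gives $\ell(W_q-Q)=O(\|u\|_3^2)$. Now write
$\ell(u)=\ell(Q+u-W_q)+\ell(W_q-Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the trapped data form a graph.}
Fix a small $\eta$. Let $f_k=g_k+h_ke_+$, $k=1,2$, be trapped, with
$g_k\in\ker\ell$, $\|g_k\|_\Sigma<\eta$ and $|h_k|<\eta$. Lemma~\ref{compare}
gives
\[
|h_1-h_2|\les\eta\big(\|g_1-g_2\|_2+|h_1-h_2|\big),\quad\text{so}\quad
|h_1-h_2|\les\eta\|g_1-g_2\|_2.
\]
Thus the number $h=h(g)$ in Lemma~\ref{shoot}(b) is unique and Lipschitz in $g$,
and $h(0)=0$. For small $\delta$, a function $f=g+he_+$ in the ball
$\mc U=\{\|f\|_\Sigma<\delta\}$ is therefore trapped if and only if $h=h(g)$.

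\emph{Step 2: definition of $\mc N$.}
Suppose that $f\in\mc U$ is not trapped, and let $T$ be the time given by
Lemma~\ref{shoot}(a). At that time, the function $u$ in \eqref{defu} satisfies
$\|u\|_3\les\eta$ and $\ell(u)=\pm\eta+O(\eta^2)$. If $\eta$ was fixed small
enough, Lemma~\ref{distance} gives $d(\Psi(T))\ge\epsilon_*$, where
$\epsilon_*=c\eta>0$ is independent of $f$ and $\delta$.

If instead $f\in\mc U$ is trapped, Lemma~\ref{decay} gives
$d(\Psi(t))\le\|R(t)\|_3\les\delta$ for all $t\ge0$. Choose $\delta$ so small
that this bound is less than $\epsilon_*$, and that $\|f\|_3<\epsilon_*$ on
$\mc U$. Put $\mc V_W=\mc G_q(Q+\mc U)$ for $W=W_q$, and define
\[
\mc N=\{\Psi(0)\in\mc V:\ \Psi(t)\text{ exists and }d(\Psi(t))<\epsilon_*
\text{ for all }t\ge0\}.
\]
We have shown that, for $f\in\mc U$,
\begin{equation}\label{equiv}
Q+f\in\mc N\iff f\text{ is trapped}\iff\ell(f)=h\big((1-P_+)f\big).
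\end{equation}

Given $q'=(\theta',y',\lambda^2,v')$, put
$q'(t)=(\theta'+t|v'|^2,\,y'+2tv',\,\lambda^2,\,v')$. The solution with data
$\mc G_{q'}\Psi(0)$ is
\begin{equation}\label{symmetry}
\Psi^*(t)=\mc G_{q'(t)}\Psi(\lambda^2t).
\end{equation}
Hence $\mc N$ is invariant under the group. By \eqref{equiv}, each set
$\mc N\cap\mc V_W$ is the image under $\mc G_q$ of a Lipschitz graph over a
hyperplane. So $\mc N$ is a codimension-one Lipschitz manifold containing all the
standing waves.

\emph{Step 3: proof of \textup{(i)} and \textup{(ii)}.}
For $W=Q$, Lemmas~\ref{decay} and \ref{compare} give scattering and all the
displayed estimates, with $m=\dot q-a(q)$ in place of $\dot\pi$.

For $W=W_{q'}$, apply \eqref{symmetry}. It gives $\Psi^*=W_{q^*}+R^*$, where
$R^*(t)=\mc G_{q'(t)}R(\lambda^2t)$ and
\[
q^*(t)=\big(\theta'(t)+\theta+v'\cdot y/\lambda,\ y'(t)+y/\lambda,\
\lambda^2\alpha,\ v'+\lambda v\big),
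\]
with $(\theta,y,\alpha,v)$ evaluated at time $\lambda^2t$. Differentiating,
\[
\dot q^*-a(q^*)=\big(\lambda^2m_\theta+\lambda v'\cdot m_y,\ \lambda m_y,\
\lambda^4m_\alpha,\ \lambda^3m_v\big)(\lambda^2t).
\]
So the estimates carry over, with constants locally uniform in $q'$. Scattering
carries over because
$\mc G_{q'(t)}e^{i\lambda^2t\Delta}=e^{it\Delta}\mc G_{q'}$. We now drop the
stars.

To pass from $q$ to $\pi$, set
\[
D=y-2\int_0^tv\,ds,\qquad\gamma=\theta-v\cdot y+\int_0^t(|v|^2-\alpha)\,ds,
\]
and define $\Gamma$ by \eqref{Wpi}. Then $W(\pi(t))=W_{q(t)}$, and
\[
\dot v=m_v,\quad\dot D=m_y,\quad\dot\alpha=m_\alpha,\quad
\dot\Gamma=m_\theta-v\cdot m_y-m_v\cdot\zeta,
\]
where $\zeta(t)=2\int_0^t(v-v(\infty))\,ds+D(t)-D(\infty)$. We have
$|\zeta|\les\|\jb tm\|_{L^1}$, so $|\dot\pi|\les|m|$. For two solutions,
$|\zeta_1-\zeta_2|\les\jb t\|m_1-m_2\|_{L^1}$, and so
\[
|\dot\pi_1-\dot\pi_2|\les|m_1-m_2|+\jb t|m_2|\,\|m_1-m_2\|_{L^1}.
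\]
Since $\jb tm_2\in L^1\cap L^\infty$, the displayed estimates in (i) and (ii)
follow.

The statements in $C_t\Sigma$ belong to the local theory, because the solutions
are uniformly bounded in $H^1$. For the Lipschitz bound, apply the
$L^{8/3}_tL^4_x$ Strichartz estimate on short intervals to $J\Psi_k$ and
$J(\Psi_1-\Psi_2)$, with $J\in\{1,\nabla,x+2it\nabla\}$. Each $J$ commutes with
$i\partial_t+\Delta$, and the last two obey a Leibniz rule on $|\Psi|^2\Psi$. The
length of the intervals depends only on the $H^1$ bound.

\emph{Step 4: proof of \textup{(iii)}.}
Let $\Psi(0)\in\mc N$, and suppose that $\Psi$ stays in $\mc V$ between the times
$0$ and $t$. Since $d<\epsilon_*$ on $\mc V$, we have $d(\Psi(s))<\epsilon_*$ for
all $s\ge t$, whatever the sign of $t$. So $\Psi(t)\in\mc N$. The hypothesis holds
for small $|t|$, because $\mc V$ is open and $\Psi$ is continuous in $\Sigma$.

\emph{Step 5: proof of \textup{(iv)}.}
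By symmetry it suffices to work at $Q$. Let $\mc M=(\mc N-Q)\cap\mc U$. The first
condition of Definition~\ref{BJ} follows from (iii) and phase invariance. The
second follows from \eqref{equiv}.

Let $u(0)\in\mc M\cap W^u$. By (iii), $u(-T)\in\mc M$ for every $T>0$, so $u(-T)$
is trapped. Apply Lemma~\ref{decay} to these data, at time $T$. This gives
\[
\inf_{\theta,y}\|Q+u(0)-e^{i\theta}Q(\cdot-y)\|_{H^1}\les\|u(-T)\|_\Sigma.
\]
The right side tends to $0$ as $T\to\infty$. The set of functions
$e^{i\theta}Q(\cdot-y)$ is closed, so $Q+u(0)$ is one of them. Then $u$ is
constant in time. It tends to $0$ at $-\infty$, so $u=0$.
\end{proof}

\section{Linear Estimates}\label{lin}

\subsection{Weighted estimates for the free evolution}
Let $w(t)=(L+t)^\kappa$, with $L\ge1$ and $|\kappa|\le3/4$. For $0\le s\le t$,
\[
\Big|\frac{w(t)}{w(s)}-1\Big|\le\Big(1+\frac{t-s}{L+s}\Big)^{3/4}-1
\le\Big(\frac{t-s}{L+s}\Big)^{3/4}.
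\]
Integrating in the variables $t-s$ and $s$, we obtain the Hilbert--Schmidt bound
\begin{equation}\label{HS}
\iint_{0<s<t}\jb{t-s}^{-3}\Big|\frac{w(t)}{w(s)}-1\Big|^2\,ds\,dt\les L^{-1/2}.
\end{equation}
Take $L=1$ and use Young's inequality. It follows that the kernel
$\jb{t-s}^{-3/2}\mathbf 1_{s<t}$ acts boundedly on
$\jb t^{-\kappa}L^2(0,\infty)$.

\begin{lemma}\label{free}
We have $\|\mc DF\|_{X_\kappa}\les\|F\|_{Y_\kappa}$ for $|\kappa|\le3/4$, and
$\|e^{it\Delta}f\|_{X_\beta}\les\|f\|_\Sigma$.
\end{lemma}

\begin{proof}
For $t\in[n,n+1]$, split the integral $\mc DF(t)$ at $s=\max(n-1,0)$. By
\eqref{KT}, the later part is bounded in $L^2([n,n+1];L^6)$ by the norm of $F$ in
$L^2([n-1,n+1];L^{6/5})$, where $F=0$ for negative times. The weight is comparable
to $\jb n^\kappa$ on these intervals, so we can square and sum in $n$. The earlier
part is bounded in $L^\infty$ by $C\int_0^t\jb{t-s}^{-3/2}\|F(s)\|_1\,ds$, to
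which the preceding remark applies.

For the second estimate, \eqref{KT} handles $t\le1$. For $\tau\ge1$, split $f$ at
$|x|=\tau^{2/3}$. The inner part has $L^1$ norm $\les\tau^{1/3}\|xf\|_2$, and the
outer part has $L^2$ norm at most $\tau^{-2/3}\|xf\|_2$. The dispersive estimate
and \eqref{KT} give
\[
\|e^{it\Delta}f\|_{L^2([\tau,2\tau];X)}
\les(\tau^{-1}\tau^{1/3}+\tau^{-2/3})\|xf\|_2.
\]
Since $\beta<2/3$, we may multiply by $\tau^\beta$ and sum over dyadic $\tau$.
\end{proof}

\subsection{The frozen problem}
Put $K=\mc K_{q_0}-(\sigma+1)P_+$ and $P=P_0+P_+$. By \eqref{closed},
\begin{equation}\label{shifted}
i(\Delta-1)+K=\mc A(1-P)-P.
\end{equation}
The operator $K$ is the sum of a Schwartz potential and a finite-rank operator
with Schwartz kernel. Hence, with $\rho=\jb x^{-3}$, the operator
$K_1=\rho^{-1}K\rho^{-1}$ is bounded on $L^2$. Define
\[
S_0\varphi(t)=\int_0^t\rho\,e^{i(t-s)(\Delta-1)}\rho\,\varphi(s)\,ds.
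\]
Since $\rho\in L^2\cap L^\infty$, the operator-valued kernel of $S_0$ has norm
$\les\jb{t-s}^{-3/2}$ on $L^2$.

\begin{lemma}\label{frozen}
The operator $1-S_0K_1$ is invertible on $L^2([0,T];L^2)$, with a bound
independent of $T$.
\end{lemma}

\begin{proof}
After complexification, the Laplace transform of the kernel of $S_0$ is
$\rho G(\lambda)\rho$, where
\[
G(\lambda)=\begin{pmatrix}-i(-\Delta+1-i\lambda)^{-1}&0\\
0&i(-\Delta+1+i\lambda)^{-1}\end{pmatrix},\qquad\Re\lambda\ge0.
\]
On the imaginary axis we take limits from the right. The diagonal entries have
kernels $\mp ie^{-\mu|x-x'|}/(4\pi|x-x'|)$ with $\Re\mu\ge0$, so
$\rho G(\lambda)\rho$ is compact. The kernel of $S_0$ is integrable, and norm
continuous for $t>s$. Therefore $\rho G(\lambda)\rho$ is holomorphic for
$\Re\lambda>0$ and continuous for $\Re\lambda\ge0$. By the Riemann--Lebesgue
lemma, it tends to $0$ in norm as $|\lambda|\to\infty$.

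We claim that $1-\rho G(\lambda)\rho K_1$ is injective for $\Re\lambda\ge0$.
Granting this, the Fredholm alternative and the properties above show that its
inverse is a bounded holomorphic function on the right half-plane. By the
Paley--Wiener and Plancherel theorems, this function defines a bounded inverse of
$1-S_0K_1$ on $L^2([0,\infty);L^2)$. The inverse preserves the property of
vanishing on $[0,T]$, so it induces the required inverse on $[0,T]$.

To prove the claim, let $\varphi=\rho G(\lambda)\rho K_1\varphi$ and put
$U=\rho^{-1}\varphi$. Then $U=G(\lambda)KU$, and $\jb x^nKU\in L^2$ for every
$n$. It follows that $|U(x)|\les\jb x^{-1}$, and \eqref{shifted} gives
\[
\mc A(1-P)U-PU=\lambda U
\]
in the sense of distributions. The projection $P$ has a Schwartz kernel and
commutes with $\mc A$. Applying it gives $(\lambda+1)PU=0$. Hence
\[
PU=0,\qquad\mc AU=\lambda U,\qquad KU=V_{q_0}U.
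\]
If $U\in L^2$ and $U\ne0$, then (S1)--(S3) force $\lambda\in\{0,\sigma\}$. But
then $U=PU=0$. So it suffices to show that $U\in L^2$.

This is clear from the form of $G$ unless $\lambda=\pm i(1+k^2)$ with $k\ge0$.
The case $k=0$ is covered by (S2). For $k>0$ we use Agmon's argument \cite{Agm},
as adapted to systems in \cite{ErdSch}. Take $\lambda=-i(1+k^2)$; the other sign
is treated by exchanging the components. With $(g_1,g_2)=MU$, we have
\[
U_1=(-\Delta-k^2-i0)^{-1}g_1,\qquad U_2=(-\Delta+2+k^2)^{-1}g_2\in L^2.
\]
The integral $\int U_1\bar g_1+U_2\bar g_2$ is real, because $M$ is real and
symmetric. The integral $\int U_2\bar g_2$ is also real. Therefore
\[
0=\Im\int U_1\bar g_1\,dx=c_k\int_{|\xi|=k}|\hat g_1|^2\,dS,\qquad c_k>0.
\]
So the smooth $L^2$ function $\hat g_1$ vanishes on the sphere $|\xi|=k$. Hence
$\hat U_1=\hat g_1/(|\xi|^2-k^2)\in L^2$.
\end{proof}

\subsection{Proof of Proposition \ref{linear}}
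Write $\g(t)=\g_{q(t)}$. Since $\g\mc K_{q_0}\g^{-1}=\mc K_{(\theta,y,p_0)}$, the
equation can be written as
\[
\partial_tR=i\Delta R+\g\mc K_{q_0}\g^{-1}R+F_1,\qquad
\|F_1\|_Y\les\|F\|_Y+\epsilon\|R\|_X,
\]
where we used \eqref{Kbound}.

\emph{The unstable mode.}
By \eqref{closed}, the function $u=\g^{-1}R$ satisfies
\[
\partial_tu=\mc A(1-P_0)u-P_0u+i(1-\dot\theta)u+\dot y\cdot\nabla u+\g^{-1}F_1.
\]
Apply $\ell$, which is integration against a Schwartz function. This gives
\eqref{La}. Integrating backward from $T$,
\[
|b(t)|\les e^{-\sigma(T-t)}|b(T)|
+\int_t^Te^{-\sigma(s-t)}\big(\epsilon\|R(s)\|_X+\|F(s)\|_Y\big)\,ds.
\]
Since $\jb t^\kappa\les\jb{t-s}\jb s^\kappa$, the Cauchy--Schwarz and Young
inequalities give
\begin{equation}\label{bweighted}
|b(0)|+\|\jb t^\kappa b\|_{L^2}
\les\epsilon\|R\|_{X_\kappa}+\|F\|_{Y_\kappa}+\jb T^\kappa|b(T)|.
\end{equation}
This contains \eqref{Lb}.

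\emph{The Volterra equation.}
By the definition of $K$ and Duhamel's formula,
\begin{equation}\label{duhamel}
R=R^0+\mc D(\g K\g^{-1}R),\qquad
R^0=e^{it\Delta}R(0)+\mc D\big(F_1+(\sigma+1)b\,\g e_+\big).
\end{equation}
Let $w=(L+t)^\kappa$ and $\varphi=w\rho\,\g^{-1}R$. Then
\begin{equation}\label{volterra}
(1-SK_1)\varphi=w\rho\,\g^{-1}R^0,
\end{equation}
where $S$ is the integral operator with kernel
\[
\frac{w(t)}{w(s)}\,S_1(t,s),\qquad
S_1(t,s)=\rho\,\g(t)^{-1}\g(s)\,e^{i(t-s)\Delta}\rho,\qquad0<s<t<T.
\]

We show that $S$ is close to $S_0$ as an operator on $L^2([0,T];L^2)$. Put
$\tau=t-s$. As before, $\|S_1(t,s)\|_{2\to2}\les\jb\tau^{-3/2}$. By \eqref{HS},
$\|S-S_1\|\les L^{-1/4}$. The spatial kernel of $S_1(t,s)$ is
\[
\frac{\rho(x)\rho(x')}{(4\pi i\tau)^{3/2}}
\exp i\Big(\frac{|x-x'+y(t)-y(s)|^2}{4\tau}-\theta(t)+\theta(s)\Big).
\]
The kernel of $S_0$ is the same expression with $y=0$ and $\theta(t)=t$. Since
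$|\dot y|+|\dot\theta-1|\le\epsilon$, the two phases differ by at most
$C\epsilon(|x-x'|+\tau)$. As $\jb x\rho\in L^2$, the difference of the two kernels
has Hilbert--Schmidt norm $\les\epsilon(1+\tau)\tau^{-3/2}$. By Young's
inequality,
\[
\|S_1-S_0\|\les
\int_0^\infty\min\big(\jb\tau^{-3/2},\,\epsilon(1+\tau)\tau^{-3/2}\big)\,d\tau.
\]
This integral tends to $0$ with $\epsilon$, by dominated convergence.

Fix $L$ large and take $\epsilon$ small. Then Lemma~\ref{frozen} and a Neumann
series invert $1-SK_1$, uniformly in $T$, $\kappa$ and the path. Since $L$ is now
fixed, $w$ is comparable to $\jb t^\kappa$.

\emph{Conclusion.}
Multiplication by $\rho$ maps $X$ to $L^2$ and $L^2$ to $Y$. So \eqref{volterra}
gives $\|\varphi\|_{L^2_tL^2_x}\les\|R^0\|_{X_\kappa}$. Since
$K\g^{-1}R=w^{-1}\rho K_1\varphi$, we obtain
$\|\g K\g^{-1}R\|_{Y_\kappa}\les\|R^0\|_{X_\kappa}$. Now \eqref{duhamel} and
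Lemma~\ref{free} give
\[
\|R\|_{X_\kappa}\les\|R^0\|_{X_\kappa}
\les\|e^{it\Delta}R(0)\|_{X_\kappa}+\|F\|_{Y_\kappa}
+\epsilon\|R\|_{X_\kappa}+\|\jb t^\kappa b\|_{L^2}.
\]
Insert \eqref{bweighted}. The norm $\|R\|_{X_\kappa}$ is finite, because
$R\in C([0,T];H^1)$, so the terms $\epsilon\|R\|_{X_\kappa}$ can be absorbed. This
proves \eqref{Lc}. \qed

\end{document}
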